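# Polynomial Lie superalgebras: classification, and atypicality at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial Lie superalgebra has even part a Lie algebra $\mathfrak g$, odd generators whose anticommutators lie in $U(\mathfrak g)$, and a PBW basis. We determine all nonlinear brackets of this kind, in every degree, when $\mathfrak g$ is reductive and the odd part is completely reducible. The list includes Pfaffian families and exceptional quadratic algebras of dimensions $(15|10)$, $(21|14)$ and $(35|20)$. For the family containing the algebra $gl_2(n/1)$ of Jarvis, Rudolph and Yates, we decompose the simple quotient of every Kac module in closed form. This extends their level-one atypicality theorem to all levels and all degrees.

## 1. Introduction

We work over $\mathbb C$. Let $\mathfrak g$ be a Lie algebra and $V$ a $\mathfrak g$-module, both finite-dimensional. For an equivariant symmetric bilinear map $\kappa:V\times V\to U(\mathfrak g)$, put
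$$A_\kappa=\bigl(T(V)\rtimes U(\mathfrak g)\bigr)\big/\bigl(uv+vu-\kappa(u,v)\bigr).$$
We call $A_\kappa$ a *polynomial Lie superalgebra* if it has the PBW property $\operatorname{gr}A_\kappa=\Lambda V\rtimes U(\mathfrak g)$, for the filtration by degree in $V$.

### Previous results

Jarvis and Rudolph [JR] raised the classification problem for $\mathfrak g=\mathfrak{gl}_n$. Jarvis, Rudolph and Yates [JRY] proved a PBW theorem in degree two and left classification open. For $gl_2(n/1)$ they determined the first level of each simple module and conjectured a criterion at level two. Cubic examples and further zero-step modules appear in [J, YJ].

Other quadratic examples come from the nonlinear superconformal algebras classified in [FL, B], and from minimal W-superalgebras [KW, ZS]. Walton and Witherspoon [WW] give general equations for the PBW property. The analogous equations with commutators were solved for the natural modules of the classical Lie algebras in [EGG, T], and the simple modules in the $\mathfrak{gl}_n$ case were described in [DT]. Cheng and Wang [CW], using [LP], recently expressed the integral simple characters of type A finite W-superalgebras through canonical bases.

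We know of no earlier classification of polynomial Lie superalgebras in which $\mathfrak g$ and $V$ vary, even in degree two.

### Results

Write $\mathfrak g_v=\{x\in\mathfrak g:xv=0\}$. Let $\mathcal P_d(\mathfrak g,V)$ be the space of equivariant symmetric bilinear maps $\kappa:V\times V\to S^d\mathfrak g$ such that
$$\kappa(v,v)\in S^d(\mathfrak g_v)\qquad\text{for all }v\in V.\tag{1}$$
We call its elements *solutions*, and put $\mathcal P=\bigoplus_d\mathcal P_d$. The following criterion is a short consequence of [WW].

**Proposition 1.** *$A_\kappa$ has the PBW property if and only if $\kappa(v,v)\in U(\mathfrak g_v)$ for all $v$. Equivalently, $\kappa$ is the symmetrisation of an element of $\mathcal P(\mathfrak g,V)$.*

Here $\mathcal P_0$ consists of the invariant symmetric forms, and $\mathcal P_1$ of the ordinary Lie superalgebra brackets. The nonlinear problem is to find $\mathcal P_d$ for $d\ge2$.

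From now on $\mathfrak g$ is reductive and $V$ is completely reducible. If $\mathfrak n$ is the kernel of the action, then $\mathfrak n$ is a direct summand contained in every $\mathfrak g_v$. Hence $\mathcal P(\mathfrak g,V)=S(\mathfrak n)^{\mathfrak n}\otimes\mathcal P(\mathfrak g/\mathfrak n,V)$, and we may assume that $V$ is faithful.

Call a solution *pure* if $V$ is irreducible. Call it *mixed* if $V=V_1\oplus V_2$ with $V_i$ irreducible and $\kappa(V_i,V_i)=0$. We regard $\kappa(v,v)$ as a polynomial in $\xi\in\mathfrak g^*$. We identify $\mathfrak g^*$ with $\mathfrak g$ by trace forms, and $\mathfrak{so}_N^*$ also with $\Lambda^2\mathbb C^N$.

**Theorem 2 (classification).** *Let $V$ be faithful and $d\ge2$.*

*(i) Up to isomorphism of $(\mathfrak g,V)$, the nonzero pure and mixed solutions are exactly those in the table below. In each listed degree the solution is unique up to a scalar.*

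*(ii) In general, write $V=\bigoplus V_i$ with $V_i$ irreducible. For $i\le j$, let $\mathfrak k_{ij}$ be the ideal annihilating all summands other than $V_i,V_j$. Then $\mathcal P_d=\bigoplus_{i\le j}\mathcal P_d^{ij}$. Here $\mathcal P_d^{ij}$ consists of the pure ($i=j$) or mixed ($i<j$) solutions for the image of $\mathfrak g$ in $\mathfrak{gl}(V_i+V_j)$ that take values in $S^d\mathfrak k_{ij}$.*

| | $\mathfrak g$ | $V$ | $d$ | $\kappa(v,v)(\xi)$ |
|---|---|---|---|---|
| M1 | $\mathfrak{gl}_n$ | $\mathbb C^n\oplus\mathbb C^{n*}$ | $d<n$ | $[t^{n-1-d}]\,\langle v_2,\operatorname{adj}(t-\xi)v_1\rangle$ |
| M2 | $\mathfrak{so}_{2r}\oplus\mathfrak z$ | $\mathbb C^{2r}\oplus\mathbb C^{2r}$ | $r-1$ | $\xi^{r-1}\wedge v_1\wedge v_2$ |
| M3 | $\mathfrak s_1\oplus\mathfrak s_2\oplus\mathfrak z$ | $V_1\oplus V_2$ | $\deg\pi_1+\deg\pi_2$ | $\pi_1(v_1)\pi_2(v_2)$ |
| P1 | $\mathfrak{so}_N$, $N\ge4$ | $\mathbb C^N$ | even, $<N$ | $[t^{N-1-d}]\,(v,\operatorname{adj}(t-\xi)v)$ |
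| P2 | $\mathfrak{sp}_N$ | $\mathbb C^N$ | odd, $<N$ | as in P1 |
| P3 | $\mathfrak{sl}_2\oplus\mathfrak{sp}_{2n}$, $n\ge2$ | $\mathbb C^2\otimes\mathbb C^{2n}$ | 2 | formula (2) below |
| P4 | $G_2$ | $\mathbb C^7$ | 2 | $c(v,v)(\xi,\xi)-(\xi v,\xi v)$ |
| P5 | $\mathfrak{so}_7$ | spin module | 2 | as in P4 |
| P6 | any simple | adjoint | 2 | $\xi(v)^2$ |
| P7 | $\mathfrak{sl}_2\oplus\mathfrak{so}_{2r}$ | $\mathbb C^2\otimes\mathbb C^{2r}$ | $r-1$ | as in M2 |
| P8 | $\mathfrak{sl}_4$ | $S^2\mathbb C^4$ | 2 | $\operatorname{Pf}(\xi v-v\xi^{T})$ |
| P9 | $\mathfrak{sp}_6$ | $\Lambda^2_0\mathbb C^6$ | 2 | $2\operatorname{tr}(v^2\xi^2)+\operatorname{tr}(v\xi v\xi)-\frac14\operatorname{tr}v^2\operatorname{tr}\xi^2$ |
| P10 | $\mathfrak{sl}_6$ | $\Lambda^3\mathbb C^6$ | 2 | $\operatorname{tr}(m(v)\xi^2)$ |

Rows M are mixed and rows P are pure. The symbol $[t^k]$ extracts a coefficient, and $\operatorname{adj}$ is the adjugate. The centre $\mathfrak z$ is either $0$, or $\mathbb C$ acting by opposite scalars on $V_1,V_2$. The constant $c$ and the remaining notation are explained in §3. In M3, each triple $(\mathfrak s_i,V_i,\pi_i(v))$ is one of
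$$(0,\ \mathbb C,\ v),\qquad(\mathfrak s\text{ simple},\ \mathfrak s,\ \xi(v)),\qquad(\mathfrak{so}_{2r+1},\ \mathbb C^{2r+1},\ \xi^r\wedge v).$$

The quadratic cases of M1, P1 and P3–P5 correspond to known superconformal algebras. By analogy with [LT], we expect the higher cases of M1, P1 and P2 to be central quotients of finite W-superalgebras, and we claim no novelty for their existence. The main new assertion is the completeness of the list. We have also not found M2, M3 or P6–P10 in the literature.

Now take $\mathfrak g=\mathfrak{gl}_n$, $n\ge2$, with odd generators $\bar Q^i\in\mathbb C^n$ and $Q_i\in\mathbb C^{n*}$, and any bracket with the PBW property. Call $\lambda\in\mathbb C^n$ dominant if all $\lambda_i-\lambda_{i+1}\in\mathbb Z_{\ge0}$. Let $V_0(\lambda)$ be the simple $\mathfrak{gl}_n$-module with highest weight vector $v_\lambda$. The Kac module $K(\lambda)$ is induced from $V_0(\lambda)$, with the $\bar Q^i$ acting by zero. Let $L(\lambda)$ be its simple quotient. Put $\ell_i=\lambda_i+n-i$ and $e_I=\sum_{i\in I}e_i$, and let $\sigma_k$ denote the elementary symmetric polynomials.

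**Theorem 3 (atypicality at every level).** *The formula*
$$\kappa(\bar Q^n,Q_n)v_\lambda=p(\ell_1,\dots,\ell_{n-1})v_\lambda$$
*gives a linear bijection between PBW brackets and polynomials $p\in\operatorname{span}(\sigma_0,\dots,\sigma_{n-1})$. Put $a_i(\lambda)=p(\ell_1,\dots,\widehat{\ell_i},\dots,\ell_n)$. For every dominant $\lambda$,*
$$L(\lambda)\cong\bigoplus_I V_0(\lambda-e_I)$$
*as a $\mathfrak{gl}_n$-module, where $I\subseteq\{1,\dots,n\}$ runs over the sets with $\lambda-e_I$ dominant and $\prod_{i\in I}a_i(\lambda)\ne0$. In particular, $K(\lambda)$ is simple if and only if all $a_i(\lambda)\neq0$.*

For $gl_2(n/1)$, the case $|I|=1$ is the theorem of [JRY, §4.3]. The case $|I|=2$ gives a criterion of the form conjectured in [JRY, §A.3], with $a_{rs}=a_ra_s$. Under the expected identification with W-superalgebras, [CW] would express the integral characters through canonical bases. Theorem 3 is a closed formula for all parameters, and its proof does not use that identification.

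## 2. The PBW criterion and reduction to two summands

*Proof of Proposition 1.* Apply [WW, Theorem 3.1] to the Hopf algebra $U(\mathfrak g)$ acting on the Koszul algebra $\Lambda V$. For equivariant $\kappa$, it says that PBW holds exactly when $\kappa\otimes1=1\otimes\kappa$ on
$$(S^2V\otimes V)\cap(V\otimes S^2V)=S^3V.$$
Cubes span $S^3V$, so the condition is that $\kappa(v,v)$ commutes with $v$ in $T(V)\rtimes U(\mathfrak g)$.

Elements of $U(\mathfrak g_v)$ commute with $v$. Conversely, suppose $a\in U(\mathfrak g)$ commutes with $v$ and has leading symbol $\bar a\in S^m\mathfrak g$. For a basis $x_i$ of $\mathfrak g$, the part of $av-va\in V\otimes U(\mathfrak g)$ of degree $m-1$ is $\sum_i x_iv\otimes\partial\bar a/\partial x_i$. Choosing a basis that extends one of $\mathfrak g_v$, we see that $\bar a\in S(\mathfrak g_v)$. Subtract the symmetrisation of $\bar a$ and use induction.

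Finally, symmetrisation is equivariant and maps $S(\mathfrak g_v)$ onto $U(\mathfrak g_v)$. ∎

*Proof of Theorem 2(ii).* Rescaling the summands $V_i$ independently preserves $\mathcal P_d$. So each block $\kappa_{ij}$ of a solution, extended by zero, is a solution. Its value $\kappa_{ij}(v,v)$ depends only on $v_i,v_j$, whereas $\mathfrak g_v=\bigcap_k\mathfrak g_{v_k}$. Letting the other components vary, we see that (1) for $\kappa_{ij}$ is equivalent to (1) on $V_i+V_j$ together with the condition that the values lie in $S^d\mathfrak k_{ij}$. ∎

## 3. The listed brackets are solutions

Condition (1) says that $\kappa(v,v)(\xi)$ is unchanged when $\xi$ is translated by $\mathfrak g_v^\perp$. Equivalently, its differential, an element of $\mathfrak g$, annihilates $v$. This is a polynomial identity, so it can be checked on a Zariski dense set of $v$. All formulas in the table are visibly equivariant.

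**M1, P1, P2.** For a vector $v$ and a covector $\phi$,
$$\phi(\operatorname{adj}(t-\xi)v)=-\det\begin{pmatrix}t-\xi&v\\ \phi&0\end{pmatrix}.$$
Row and column operations show that this is unchanged by $\xi\mapsto\xi+v\otimes\psi+w\otimes\phi$. These translations include the annihilator of the stabiliser in all three cases; in P1 and P2 we take $\phi=(v,\cdot)$.

For diagonal $\xi$ and suitable vectors, the expression is proportional to $\prod_{j\ge2}(t-x_j)$ in M1. For $\mathfrak{so}_{2r+1}$, $\mathfrak{so}_{2r}$ and $\mathfrak{sp}_{2r}$ it is proportional to
$$\prod_{j\ge1}(t^2-x_j^2),\qquad t\prod_{j\ge2}(t^2-x_j^2),\qquad x_1\prod_{j\ge2}(t^2-x_j^2),$$
respectively. So the listed coefficients are nonzero.

**M2, M3, P6, P7.** In the natural module of $\mathfrak{so}_N$ we have $\mathfrak g_v^\perp=v\wedge\mathbb C^N$. In an adjoint module we have $v\in\mathfrak g_v$. These two facts give (1).

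**P3.** View $v$ as a map $\mathbb C^2\to\mathbb C^{2n}$ with symplectic adjoint $v^*$. Then $v^*v$ is a scalar $q$. For $\xi=(X,Y)$ put
$$\kappa(v,v)=q(\operatorname{tr}X^2-\operatorname{tr}Y^2)+2\operatorname{tr}(Xv^*Yv)+2\operatorname{tr}(v^*Y^2v).\tag2$$
If $q\ne0$, let $\Pi=1-vv^*/q$. The restriction of $\xi$ to $\mathfrak g_v\cong\mathfrak{sl}_2\oplus\mathfrak{sp}_{2n-2}$ is $(X',Y')=(X+v^*Yv/q,\ \Pi Y\Pi)$. Expanding shows that (2) equals $q(\operatorname{tr}X'^2-\operatorname{tr}Y'^2)$.

**P4, P5.** Use the compact real forms. The unit spheres are $G_2/SU_3$ and $\mathrm{Spin}_7/G_2$, and both have irreducible real isotropy representation. So there is a constant $c>0$ with $(\xi v,\xi v)=c(v,v)(\xi,\xi)$ for $\xi\perp\mathfrak g_v$. The listed expression is then $c(v,v)$ times the squared length of the projection of $\xi$ to $\mathfrak g_v$.

**P8.** Here $v$ is a symmetric matrix, and $x$ acts by $v\mapsto xv+vx^T$. Modulo scalar matrices, $\mathfrak g_v^\perp=\{vs:s=s^T\}$. The expression $\xi v-v\xi^T$ vanishes for $\xi=vs$ and for scalar $\xi$. The Pfaffian is a nonzero polynomial when $v=1$.

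**P9.** Here $v$ is a traceless self-adjoint operator on symplectic $\mathbb C^6$. Generically it acts by scalars $y_1,y_2,y_3$, with sum zero, on three orthogonal planes, and $\mathfrak g_v=\mathfrak{sl}_2^{\oplus3}$. In terms of the $2\times2$ blocks $\xi_{ij}$, the listed expression is
$$\sum_{i,j}\Bigl(y_i^2+y_iy_j+y_j^2-\tfrac12\sum_ky_k^2\Bigr)\operatorname{tr}(\xi_{ij}\xi_{ji}).$$
The coefficients with $i\ne j$ vanish because $\sum y_k=0$. Those with $i=j$ are generically nonzero.

**P10.** Here $m:\Lambda^3\mathbb C^6\to\mathfrak{sl}_6$ is the quadratic moment map. The vector $v=e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6$ has a dense $GL_6$-orbit and stabiliser $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$. So we may normalise $m(v)=\operatorname{diag}(1,1,1,-1,-1,-1)$. If $A,D$ are the diagonal blocks of $\xi$, then $\operatorname{tr}(m(v)\xi^2)=\operatorname{tr}A^2-\operatorname{tr}D^2$. Since $\operatorname{tr}A=-\operatorname{tr}D$, this depends only on the traceless parts of $A$ and $D$.

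## 4. Restriction to a Cartan subalgebra

Fix a Cartan subalgebra $\mathfrak h$, with roots $\Delta$ and Weyl group $W$. Superscripts denote weight spaces. For $u\in V^\mu$ and $v\in V^{-\mu}$, call
$$F=\kappa(u,v)|_{\mathfrak h^*}$$
a *Cartan coefficient* at $\mu$. The restriction is zero for weights that do not sum to zero, and the conjugates of $\mathfrak h^*$ are dense in $\mathfrak g^*$. So **an equivariant map $\kappa$ is determined by its Cartan coefficients**, and one $\mu$ from each $W$-orbit suffices.

We will use the following symmetry rule.

**(S)** Suppose that $V$ is irreducible and self-dual, or that $\kappa$ is mixed with $V_2=V_1^*$. Suppose that $\mu$ has multiplicity one in $V$, respectively $V_1$. Then $F$ is invariant under the stabiliser of $\mu$ in $W$. In the first case, an element taking $\mu$ to $-\mu$ multiplies $F$ by $+1$ if $V$ is orthogonal and by $-1$ if $V$ is symplectic.

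Indeed, representatives of Weyl group elements preserve the pairing of $u$ with $v$.

The first derivatives of $\kappa$ satisfy a Bianchi identity. Part (a) below is the corresponding weight argument from holonomy theory [MS, G]. Parts (b) and (c) use the higher derivatives.

**Lemma 4.** *Let $F$ be a Cartan coefficient at $\mu$ of a solution of any degree, and let $\nu$ be a weight of $V$.*

*(a) If $\partial_\nu F\ne0$, then $\nu\in(\mu+\Delta)\cup(-\mu+\Delta)$. If also $\mu=0$ and $u=v$, then $\mathfrak g^\nu u\ne0$.*

*(b) If $\partial_\nu^2F\ne0$, then both $\nu-\mu$ and $\nu+\mu$ lie in $\Delta\cup\{0\}$.*

*(c) $\partial_\nu^3F=0$.*

*(d) Suppose $\kappa$ is mixed, $u\in V_1$, $v\in V_2$, and $\nu$ is a weight of $V_1$. Then $\partial_\nu^2F=0$, and $\partial_\nu F=0$ unless $\nu\in\mu+\Delta$.*

In particular, $\partial_\mu F=0$ unless $2\mu\in\Delta$.

*Proof.* Fix $\xi\in\mathfrak h^*$. For arbitrary $u,v$, the $k$-th derivative $D_\xi^k\kappa(u,v)$ lies in $\mathfrak g^{\otimes k}$. Let it act factor by factor, and put
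$$t_k(u,v;w_1,\dots,w_k)=D^k_\xi\kappa(u,v)\,(w_1\otimes\dots\otimes w_k).$$
By (1), this vanishes when $u=v=w_j$ for some $j$. By polarisation, its cyclic sum over $(u,v,w_j)$ vanishes for each $j$. Using $j=1$ and then $j=2$ gives
$$t_k(u,u;w,w,\dots)=-2t_k(u,w;u,w,\dots)=t_k(w,w;u,u,\dots).\tag3$$

Now let $u,v$ be as in the lemma and $0\ne w\in V^\nu$. The map $D^k_\xi\kappa$ is $\mathfrak h$-equivariant. The component of $t_k(u,v;w,\dots,w)$ in $(V^\nu)^{\otimes k}$ is $\partial_\nu^kF(\xi)\,w^{\otimes k}$.

For $k=1$ we obtain
$$\partial_\nu F(\xi)\,w=-t_1(v,w;u)-t_1(w,u;v)\in\mathfrak g^{\nu-\mu}u+\mathfrak g^{\nu+\mu}v.$$
This proves (a) if $\nu\ne\pm\mu$. If $\nu=\mu\neq0$, use $2t_1(u,v;u)=-t_1(u,u;v)\in\mathfrak g^{2\mu}v$. The case $\nu=-\mu$ is symmetric.

Polarising (3) gives $2t_2(u,v;w,w)=t_2(w,w;u,v)+t_2(w,w;v,u)$. The right side lies in $\mathfrak gu\otimes\mathfrak gv+\mathfrak gv\otimes\mathfrak gu$, which proves (b).

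For all $z$, (3) gives $t_3(z,z;w,w,w)=t_3(w,w;z,z,w)=0$. Polarising in $z$ proves (c).

For (d), use $\kappa(V_1,V_1)=0$ in the same formulas. ∎

A *Hessian* of $F$ is a quadratic form $H(\eta)=\partial_\eta^2F(\xi)$ on $\mathfrak h^*$, for some $\xi\in\mathfrak h^*$. We write $H(\cdot,\cdot)$ for its polar form and $R$ for its radical. If $F\ne0$ and $d\ge2$, some Hessian is nonzero. If $\partial_\nu F=0$, then $\nu\in R$.

We use the standard basis $e_i$, coordinates $x_i$ and fundamental weights $\omega_i$, with $\sum x_i=0$ in type A. For simple $\mathfrak g$, the $W$-module of quadratic forms is multiplicity-free. In the classical types its nontrivial irreducible summands are as follows; the indices in each expression are distinct.

| Type | Summand spanned by | Nonzero dominant common zeros |
|---|---|---|
| $A_{n-1}$, $n\ge3$ | $x_i^2-x_j^2$ | $k\omega_{n/2}$, for $n$ even |
| $A_{n-1}$, $n\ge4$ | $(x_i-x_j)(x_l-x_m)$ | $k\omega_1$, $k\omega_{n-1}$ |
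| $B_n,C_n,D_n$ | $x_i^2-x_j^2$ | $(k,\dots,k,\pm k)$ |
| $B_n,C_n,D_n$ | $x_ix_j$ | $ke_1$ |

The one exception is $D_4$, where the last summand splits into two triality images of the third. In types $G_2,F_4,E_6,E_7,E_8$, the traceless forms are irreducible, of dimensions $2,9,20,27,35$ (see the tables in [GP]). They have no nonzero common zero.

The forms vanishing on a nonzero orbit $W\lambda$ of weights are a sum of these summands. In particular:

**(Q)** No nonzero quadratic form vanishes on the $W$-orbits of all the fundamental weights.

**Lemma 5.** *Let $\mathfrak g$ be simple, and let $V$ be irreducible with highest weight $\lambda\ne0$. Suppose $\mu$ and $-\mu$ are weights of $V$. Let $H\ne0$ be a quadratic form vanishing on $W\lambda$, such that every weight outside its radical $R$ lies in $\pm\mu+\Delta$. Then, up to automorphisms, one of the following holds.*

1. *$V$ is the natural module of $\mathfrak{so}_N$ ($N\ge5$), or the natural or adjoint module of $\mathfrak{sp}_{2n}$ ($n\ge2$).*
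2. *The type is $B_3$ or $C_3$, $\lambda=(1,1,1)$, $\mu=e_3$, and $H=\sum c_ix_i^2$ with $\sum c_i=0$.*
3. *$\mathfrak g=\mathfrak{sl}_4$ and $V=S^2\mathbb C^4$.*
4. *$\mathfrak g=\mathfrak{sl}_6$, $V=\Lambda^3\mathbb C^6$, $\mu=\omega_3$, and $H$ is proportional to $x_1^2+x_2^2+x_3^2-x_4^2-x_5^2-x_6^2$.*

*Proof.* The hypothesis gives $\mu\in R$ unless $2\mu\in\Delta$. By the table, together with $B_2=C_2$, $A_3=D_3$ and triality, there are four cases.

*Case $\lambda=ke_1$, for $\mathfrak{so}_N$ or $\mathfrak{sp}_{2n}$.* Suppose we are not in 1. Then $k\ge2$, and $k\ge3$ for $\mathfrak{sp}_{2n}$. Since all $H(e_i)=0$, the set $I=\{i:e_i\notin R\}$ has at least two elements. For $i\in I$ we have $ke_i\in\pm\mu+\Delta$, so $\mu_i\ne0$. Hence $\mu$ is not a multiple of any $e_i$, and the same relation gives $|\mu_i|\ge k-1$ for $i\in I$.

As $\sum|\mu_i|\le k$, we get $k=2$ and, after renumbering, $I=\{1,2\}$, $H=cx_1x_2$ and $\mu=\pm e_1\pm e_2$. Then $\mu\notin R$ and $2\mu\notin\Delta$, a contradiction.

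*Case $\lambda=(k,\dots,k)$, in type $B_n,C_n$ ($n\ge3$) or $D_n$ ($n\ge5$).* Here $H=\sum c_ix_i^2$ with $\sum c_i=0$, so no extremal weight is in $R$. Either $\mu\in R$, or $\mu=\pm e_i$ in type C. In both cases $\mu$ has two zero coordinates, say $\mu_1=\mu_2=0$.

A root has at most two nonzero coordinates. Therefore $k=1$, and the last $n-2$ coordinates of every extremal weight agree with those of $\mu$ or of $-\mu$. So $2^{n-2}\le2$, and we are in 2.

*Case $\lambda=k\omega_1$, for $\mathfrak{sl}_n$ with $n\ge4$.* All coordinates of weights are at least $-k/n$, so $|\mu_i|\le k/n$ for all $i$. This excludes $k=1$. Some extremal weight is outside $R$, so $k-k/n\le k/n+1$. Hence $(n,k)=(4,2)$.

*Case $\lambda=k\omega_m$, for $\mathfrak{sl}_{2m}$ with $m\ge3$.* Again $H=\sum c_ix_i^2$. A weight $\nu$ is in $R$ exactly when $c_i\nu_i$ is independent of $i$. So at most two of the $\binom{2m}m$ extremal weights are in $R$.

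If $k\ge2$, distinct extremal weights have squared distance at least $8$. Two roots are that far apart only when they are opposite. So each of the two sets $\pm\mu+\Delta$ contains at most two extremal weights, which is too few. If $k=1$, each contains $m^2$ weights. Then $\binom{2m}m-2\le2m^2$ forces $m=3$, and $\mu\in R$ determines $H$ up to a scalar. ∎

## 5. Mixed solutions

Let $\kappa\ne0$ be mixed, of degree $d\ge2$. The centre $\mathfrak z$ of $\mathfrak g$ acts on $V_1,V_2$ by opposite characters $\pm\chi$, so $\dim\mathfrak z\le1$. Let $E_i$ be the span of the weights of $V_i$. Then $E_1+E_2=\mathfrak h^*$. We take Cartan coefficients with $u\in V_1$ and $v\in V_2$.

By Lemma 4(d), every Hessian $H$ vanishes on the weights of $V_1$, and its radical $R$ contains all weights of $V_1$ outside $\mu+\Delta$. In particular $\mu\in R$.

Suppose that $V_1$ is self-dual under $[\mathfrak g,\mathfrak g]$. Its weights then come in pairs $\chi\pm\nu'$. Hence $H(\chi,\nu')=0$, and $H(\chi)=H(\chi,\mu)=0$. So in this case
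$$H(\chi,E_1)=0.\tag4$$

**Lemma 6.** *Suppose a Hessian $H$ is nonzero on $E_1$. Then exactly one simple ideal $\mathfrak s$ acts nontrivially on $V_1$, and $H(\delta)\ne0$ for some root $\delta$ of $\mathfrak s$. Up to automorphisms, $V_1$ is the natural module of $\mathfrak s=\mathfrak{sl}_n$ ($n\ge3$) or $\mathfrak s=\mathfrak{so}_N$ ($N\ge5$).*

*Proof.* If $\nu$ and $\nu-\delta$ are weights of $V_1$, then
$$2H(\nu,\delta)=H(\delta).\tag5$$
Any extremal weight $\nu$, together with the roots not orthogonal to it, spans $E_1$. If $H$ vanished on all roots in $E_1$, then (5) would put every extremal weight in the radical of $H|_{E_1}$. These weights span $E_1$, so this is impossible. Hence $H(\delta)\ne0$ for a root $\delta$ of some simple ideal $\mathfrak s$ acting nontrivially on $V_1$.

It follows that $\delta$-strings of weights have at most two elements. By (5), a weight not orthogonal to $\delta$ is outside $R$. Therefore
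$$\mu\perp\delta,\quad\text{and every weight of }V_1\text{ not orthogonal to }\delta\text{ lies in }\mu+\Delta.\tag6$$
If a second simple ideal acted nontrivially, some such weight would differ from $\mu$ in both ideals. This contradicts (6).

*Suppose $V_1$ is self-dual under $\mathfrak s$.* By (4), Lemma 5 applies to $\mathfrak s$. Its case 3 is not self-dual. In cases 2 and 4 there are weights outside both the radical and $\mu+\Delta$, so these are excluded. The adjoint module is excluded because $H(\delta)\neq0$.

It remains to exclude the natural module of $\mathfrak{sp}_{2n}$. Let $q$ be the image of $D_\xi^2\kappa(u,v)$ in $S^2(\mathfrak s\oplus\mathfrak z)$. It has weight zero, so by (4) it lies in $S^2\mathfrak s$. Thus it is a quadratic form on $\mathfrak s^*=S^2\mathbb C^{2n}$. The identity $t_2(u,v;w,w)=0$ says that $q$ vanishes on all products $ww'$. These include all squares and all sums of two squares. Squares span $S^2\mathbb C^{2n}$, so $q=0$. This contradicts $H(\delta)\ne0$.

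*Suppose $V_1$ is not self-dual under $\mathfrak s$.* Then the type is A, $D_n$ with $n$ odd, or $E_6$. All roots are conjugate to $\delta$, so $V_1$ is minuscule and we may take $\mu$ highest. Consider the Levi subalgebra whose roots are orthogonal to $\mu$. By (6), its simple factor containing $\delta$ acts trivially on the sum of the weight spaces with weights outside $\mu+\Delta$. That sum contains:

- $\Lambda^4\mathbb C^n$ or its dual, under $\mathfrak{sl}_n$, for a half-spin module of $D_n$ with $n\ge5$;
- $\mathbb C^{10}$, under $\mathfrak{so}_{10}$, for the 27-dimensional modules of $E_6$;
- $\Lambda^{k-2}\mathbb C^k\otimes\Lambda^2\mathbb C^{n-k}$, under $\mathfrak{sl}_k\oplus\mathfrak{sl}_{n-k}$, for $\Lambda^k\mathbb C^n$ with $2\le k\le n-2$.

Up to duality, this leaves only $\mathbb C^n$ and $\Lambda^2\mathbb C^n$ with $n\ge5$. In the second case, denote the weights by $\nu_{ij}$. Then $\mu=\nu_{12}$ and, up to sign, $\delta=\nu_{13}-\nu_{23}$. The radical contains $\nu_{12},\nu_{34},\nu_{35},\nu_{45}$, and
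$$2\nu_{13}=\delta+\nu_{12}+\nu_{34}+\nu_{35}-\nu_{45}.$$
Thus $H(\delta)=4H(\nu_{13})=0$, a contradiction. ∎

We can now classify the mixed solutions.

**Case A: some simple ideal $\mathfrak s$ acts nontrivially on both summands.** Take a nonzero Hessian $H$, and suppose it vanishes on both $E_1$ and $E_2$. Then the roots of $\mathfrak s$ lie in $E_1\cap E_2\subseteq R$, and some weight $\nu$ of $V_1$ lies outside $R$. Changing the $\mathfrak s$-component of $\nu$ keeps it outside $R$, so we may make this component differ from that of $\mu$. Then $\nu-\mu$ must be a root of $\mathfrak s$. This gives $\nu\in R$, a contradiction.

So Lemma 6 applies to one summand. Since $H(\delta)\ne0$, it also applies to the other. Thus $\mathfrak g=\mathfrak s\oplus\mathfrak z$. For the modules in Lemma 6, a zero weight in $V_1\otimes V_2$ forces $V_2=V_1^*$.

If $\mathfrak s=\mathfrak{sl}_n$, regard $\kappa$ as a solution for $\mathfrak{gl}_n\supseteq\mathfrak g$, and take $\mu=e_1$. By (S) and Lemma 4(d), $F$ is independent of $x_1$, symmetric in the other variables, and of degree at most one in each. Hence
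$$F=c\,\sigma_d(x_2,\dots,x_n).\tag7$$
So $d<n$. This polynomial is not invariant under simultaneous translation of the $x_i$, so $\mathfrak g=\mathfrak{gl}_n$. This is M1.

If $\mathfrak s=\mathfrak{so}_N$, then (4) gives $\partial_\chi F=0$. Again $F$ has degree at most one in each $x_i$, satisfies $\partial_\mu F=0$, and is invariant under the stabiliser of $\mu$. For odd $N$, sign changes give $F=0$. For $N=2r$ and $\mu=\chi+e_1$, even sign changes give $F=c\,x_2\cdots x_r$. This is M2.

**Case B: no simple ideal acts nontrivially on both summands.** Write $\mathfrak g=\mathfrak s_1\oplus\mathfrak s_2\oplus\mathfrak z$, with $\mathfrak s_i$ semisimple and acting only on $V_i$. Necessarily $\mu=\chi$. So $\partial_\chi\kappa$ has zero Cartan coefficients, and vanishes. Hence
$$\kappa\in\operatorname{Hom}_{\mathfrak s_1}(V_1,S\mathfrak s_1)\otimes\operatorname{Hom}_{\mathfrak s_2}(V_2,S\mathfrak s_2).$$
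Condition (1) restricts each tensor factor to the subspace of maps $\pi$ with $\pi(v)\in S((\mathfrak s_i)_v)$ for all $v$.

Let $\pi\ne0$ be such a map, homogeneous of degree $k$. If $k=0$, then $V_i$ is trivial. If $k=1$, then $V_i$ is isomorphic to a simple ideal, which is all of $\mathfrak s_i$ by faithfulness.

If $k\ge2$, then $\pi$ defines a mixed solution on $V_i\oplus\mathbb C$. Lemma 6 applies and $V_i$ has a zero weight, so $V_i$ is the natural module of $\mathfrak{so}_{2r+1}$. The Cartan coefficient has degree at most one in each variable. It is invariant under even sign changes, because $SO_{2r}$ fixes the zero weight vector. So it equals $c\,x_1\cdots x_r$. This gives M3.

In both cases the Cartan coefficients determine $\kappa$ up to a scalar.

## 6. Pure solutions

Let $V$ be irreducible with highest weight $\lambda$, and let $\kappa\ne0$ have degree $d\ge2$. The centre acts trivially on $S\mathfrak g$, hence on $V$. So $\mathfrak g$ is semisimple. Call $\lambda$ *small* if $2\lambda$ is a sum of two elements of $\Delta\cup\{0\}$.

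### 6.1. Weights that are not small

By Lemma 4(b), every Hessian vanishes on $W\lambda$.

**Suppose $\mathfrak g=\bigoplus\mathfrak g_i$ is not simple.** Write $\lambda=\sum\lambda_i$ accordingly. Taking second differences on $W\lambda$ gives $H(\nu_i-\nu_i',\nu_j-\nu_j')=0$ for $i\ne j$, where $\nu_i,\nu_i'\in W\lambda_i$ and $\nu_j,\nu'_j\in W\lambda_j$. These differences span $\mathfrak h_i^*$ and $\mathfrak h_j^*$. So no Cartan coefficient has a monomial involving two ideals.

The multihomogeneous components of $\kappa$ are equivariant. It follows that $\kappa=\sum\kappa_i$, with $\kappa_i$ taking values in $S^d\mathfrak g_i$. Each $\kappa_i$ is a solution, because the differentials of the other terms vanish at $\xi\in\mathfrak g_i^*$.

Suppose $\kappa_1\ne0$. Write $V=V'\otimes V''$, with $\mathfrak g_1$ acting on $V'$ and the other ideals on $V''$. Then $\kappa_1=b\otimes\beta$, where $b$ is a bilinear map $V'\times V'\to S^d\mathfrak g_1$ and $\beta$ is a nondegenerate invariant form on $V''$. The cyclic identity for $t_1$ reads
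$$\sum_{\rm cyc}\bigl(D_\xi b(u',v')\,w'\bigr)\otimes\beta(u'',v'')\,w''=0.$$
If $\dim V''\ge3$, choose $u'',v'',w''$ independent with $\beta(u'',v'')\ne0$. This gives $Db=0$, a contradiction.

Thus $V''$ is the natural module of $\mathfrak{sl}_2$, and $\kappa_1$ is a mixed solution for $\mathfrak g_1$ on $V'\oplus V'$. By §5 it is M2. The component of $\kappa$ for $\mathfrak{sl}_2$ vanishes, since $\dim V'\ge3$. This is P7.

**Suppose $\mathfrak g$ is simple.** Natural and adjoint modules in case 1 of Lemma 5 are small, so cases 2–4 remain.

*Type $B_3$, $\lambda=(1,1,1)$.* Here $\mu=e_3\in R$, so $H=c(x_1^2-x_2^2)$. This is nonzero on the weight $e_1+e_3$. Since $e_1+2e_3$ is not a root, this contradicts Lemma 4(b).

*Type $C_3$, $\lambda=(1,1,1)$.* All Hessians are diagonal and traceless, so $F=\sum b_ix_i^d$ and $F$ is harmonic. The module is symplectic with one-dimensional weight spaces, so $F$ is odd in $x_3$ by (S). Hence $F=0$.

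*The module $S^2\mathbb C^4$.* Up to $W$ we have $\mu=e_1+e_2$. Since $\partial_\mu F=0$, $F$ is a polynomial in $x_1-x_2$ and $x_3-x_4$. The Hessians vanish on the weights $2e_i$, so $F=c(x_1-x_2)(x_3-x_4)$. This is P8.

*The module $\Lambda^3\mathbb C^6$.* The Hessian at $\xi$ is $f(\xi)H_0$, where $H_0$ is a fixed form of rank four. The third derivative $df\otimes H_0$ is a symmetric tensor, which forces $df=0$. So $d=2$ and $F$ is a multiple of $H_0$. This is P10.

### 6.2. Small weights

Write $2\lambda=\alpha+\beta$ with $|\alpha|\ge|\beta|$.

If $\mathfrak g$ is not simple, then by faithfulness it has exactly two simple ideals, and $\alpha/2$, $\beta/2$ are integral weights of these. Half a root is integral only for a long root of $\mathfrak{sp}_{2n}$, $n\ge1$. So $V=\mathbb C^{2m}\otimes\mathbb C^{2n}$ under $\mathfrak{sp}_{2m}\oplus\mathfrak{sp}_{2n}$.

If $\mathfrak g$ is simple and $\alpha\neq\beta$, integrality of $\langle\lambda,\alpha^\vee\rangle$ gives $\alpha\perp\beta$. Normalise long roots to have squared length $2$. Then $|\lambda|^2\le1$, and $2\lambda$ is in the root lattice. Apart from short roots, the nonzero dominant weights with these properties are, up to automorphisms, those of the natural modules of $\mathfrak{so}_{2r}$ and $\mathfrak{sp}_{2n}$ and of the spin modules of $\mathfrak{so}_7$ and $\mathfrak{so}_9$.

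We treat these minuscule modules first, taking $\mu=\lambda$. Letters (a)–(c) refer to Lemma 4.

**$\mathfrak{so}_{2r}$, $r\ge2$.** By (a) and (S), $F$ is independent of $x_1$ and symmetric in $x_2^2,\dots,x_r^2$. By (c), $F=c\,\sigma_k(x_2^2,\dots,x_r^2)$. This is P1 for even $N$.

**$\mathfrak{sp}_{2n}$.** By (S), $F$ is odd in $x_1$ and symmetric in the squares of the other variables. By (c), $F=c\,x_1\sigma_k(x_2^2,\dots,x_n^2)$. This is P2.

**$\mathfrak{sp}_{2m}\oplus\mathfrak{sp}_{2n}$, with $m\le n$ and $n\ge2$.** Use primes for the second factor, so that $\mu=e_1+e_1'$. If $m\ge2$, apply (a) to the weights $e_i\pm e_j'$ with $i,j\ge2$. It shows that $F$ is independent of these $x_i$ and $x'_j$.

For every $m$, therefore, $F$ is a polynomial in $s=x_1-x_1'$ and $x_2',\dots,x_n'$. By (S) it is even in each of $x_2',\dots,x_n'$. Applying (b) to $e_1\pm e_j'$ gives
$$\partial_s\partial_{x_j'}F=0,\qquad\partial_s^2F=-\partial_{x_j'}^2F\qquad(j\ge2).$$
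These conditions force $F=c\bigl(s^2-\sum_{j\ge2}x_j'^2\bigr)$. Hence $d=2$ and $m=1$. This is P3.

**The spin module of $\mathfrak{so}_7$.** Here $F$ is an $S_3$-invariant binary form on $\mathfrak h^*/\mathbb C\mu$. By (c), it vanishes to order at least $d-2$ in each of the three directions $\mu-e_i$. So $3(d-2)\le d$, that is, $d\le3$. By (S) applied to $-1\in W$, $d$ is even. Thus $d=2$, and $F$ is unique up to a scalar. This is P5.

**The spin module of $\mathfrak{so}_9$.** We have $\partial_\mu F=0$. Applying (b) to $\mu-e_i$ gives $\partial_{x_i}^2F=0$. By (S), $F=c\,\sigma_d(x_1,\dots,x_4)$. Now $\partial_\mu F=0$ forces $F=0$.

It remains to treat the case where **$\lambda$ is a root**. The nonzero weights $\nu$ are then roots of multiplicity one, and $\mathfrak g^\nu V^0=V^\nu$. For generic $y\in V^0$ we have $\mathfrak gy+V^0=V$, so the conjugates of $V^0$ are dense. Moreover, $\mathfrak g_y$ is the reductive subalgebra spanned by $\mathfrak h$ and the root spaces for the roots that are not weights.

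By Chevalley's restriction theorem, $\kappa(y,y)\in S(\mathfrak g_y)^{\mathfrak g_y}$ is determined by $F_y=\kappa(y,y)|_{\mathfrak h^*}$. So $\kappa$ is determined by the $W$-equivariant quadratic map $y\mapsto F_y$. By (a),
$$\mathfrak g^\nu y=0\ \Longrightarrow\ \partial_\nu F_y=0\qquad\text{for each nonzero weight }\nu.\tag8$$

**$\mathfrak{so}_{2r+1}$ and $G_2$.** Here $V^0$ is a line and $F_y$ is $W$-invariant. For $\mathfrak{so}_{2r+1}$, (c) gives $F_y=c\,\sigma_k(x_1^2,\dots,x_r^2)$, which is P1 for odd $N$. For $G_2$, apply the argument for the spin module of $\mathfrak{so}_7$ to the three short root directions. This gives P4.

**$F_4$ on $\mathbb C^{26}$.** Realise $V^0$ as the traceless diagonal elements $(y_1,y_2,y_3)$ of the exceptional Jordan algebra. The short roots form three sets of eight, one for each off-diagonal position $(i,j)$, and each set spans $\mathfrak h^*$. For a root in that set, $\mathfrak g^\nu y=0$ when $y_i=y_j$. By (8), every first derivative of $F_y$ is divisible by $\prod_{i<j}(y_i-y_j)$. It is only quadratic in $y$, so $F_y=0$.

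**$\mathfrak{sp}_{2n}$ on $\Lambda_0^2\mathbb C^{2n}$, $n\ge3$.** Here $y=(y_1,\dots,y_n)$ has sum zero. Applying (8) to $e_i\pm e_j$ shows that $\partial_{x_i}F_y$ is divisible by $f_i(y)=\prod_{j\ne i}(y_i-y_j)$. So $n=3$.

The quadratics $f_i$ are pairwise nonproportional, so the mixed second derivatives of $F_y$ vanish. By equivariance, $F_y=c\sum_if_i(y)x_i^d$. Applying (c) to $e_1+e_2$ gives $d=2$. This is P9.

**The adjoint module.** Let $y\in\mathfrak h$ be $W$-conjugate to a fundamental coweight. The roots vanishing on $y$ span a hyperplane, so (8) gives $F_y=c(y)y^d$. If $d\ge3$, then (c) gives $c(y)=0$. By (Q), $F_y=0$ for all $y$.

If $d=2$, the Laplacian of $F_y$ is a $W$-invariant quadratic form in $y$. At the points above it equals $2c(y)(y,y)$, so $c(y)$ is a constant $c$. By (Q), $F_y=cy^2$ for all $y$. This is P6.

Together with §§2, 3 and 5, this proves Theorem 2. ∎

**Remark.** The lemma on structure constants in [JRY, §3.1] proposes a quadratic bracket built from any cubic Casimir. Its proof checks equivariance only, and Theorem 2 shows that the odd Jacobi identity usually fails. Likewise, an oscillator realisation as in [JR] whose bracket is not covered by Theorem 2 does not come from an algebra with the PBW property.

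## 7. Proof of Theorem 3

The centre of $\mathfrak{gl}_n$ forces every solution on $\mathbb C^n\oplus\mathbb C^{n*}$ to be mixed. The derivation of (7) and the construction of M1 also apply for $d=0,1$. So $\mathcal P$ has one basis element in each degree $0,\dots,n-1$.

By the PBW property and Pieri's rule,
$$K(\lambda)=\Lambda(\mathbb C^{n*})\otimes V_0(\lambda)=\bigoplus_{\lambda-e_I\text{ dominant}}V_0(\lambda-e_I).$$
This sum is multiplicity-free, and the summand for $I$ has level $|I|$. For $J=\{j_1<\dots<j_k\}$ put $Q_J=Q_{j_1}\cdots Q_{j_k}$ and $\bar Q^J=\bar Q^{j_k}\cdots\bar Q^{j_1}$. On level $k$ define
$$S(z)=\sum_{|J|=k}Q_J\otimes\bar Q^Jz.$$
This operator commutes with $\mathfrak{gl}_n$. Submodules are graded by level, and by PBW a vector $z$ of level $k$ generates $K(\lambda)$ exactly when some $\bar Q^Jz\ne0$ with $|J|=k$. So $\ker S$ is the maximal proper submodule. We prove that
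$$S\text{ acts on }V_0(\lambda-e_I)\text{ by the scalar }\prod_{i\in I}a_i(\lambda).\tag9$$

**Step 1: the scalar is a polynomial.** Put $X=\Lambda^k\mathbb C^{n*}$. On level $k$, the operator $S$ is given by an element of $\operatorname{End}X\otimes U(\mathfrak{gl}_n)$. This element is independent of $\lambda$ and homogeneous of degree $k$ in $\kappa$.

Let $\mathfrak n^-$ be the strictly lower triangular matrices. In the $\mathfrak n^-$-coinvariants of $X\otimes V_0(\lambda)$ we have $x\otimes fv\equiv-fx\otimes v$ for $f\in\mathfrak n^-$. So the coinvariants are spanned by the classes of the $Q_I\otimes v_\lambda$, which have distinct weights. PBW ordering in $U(\mathfrak{gl}_n)$ gives
$$S(Q_I\otimes v_\lambda)\equiv s_I(\lambda,\kappa)\,Q_I\otimes v_\lambda,$$
where $s_I$ is a polynomial, homogeneous of degree $|I|$ in $\kappa$. When $\lambda-e_I$ is dominant, this class spans the coinvariants of $V_0(\lambda-e_I)$. Hence $S$ acts on that summand by $s_I$.

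**Step 2: level one.** Put $\kappa^i{}_j=\kappa(\bar Q^i,Q_j)$. Then $S(Q_j\otimes v)=\sum_iQ_i\otimes\kappa^i{}_jv$.

The matrix $(\kappa^i{}_j)$ is a polynomial in the matrix of generators $E=(E^i{}_j)$, with coefficients in the centre of $U(\mathfrak{gl}_n)$. For leading symbols this is the classical description of equivariant polynomial maps of matrices, and the general case follows by induction on degree. The matrix $E$ acts on $V_0(\lambda-e_j)$ by $\ell_j$, because in the coinvariants
$$\sum_iQ_i\otimes E^i{}_jv_\lambda\equiv(\lambda_j+n-j)\,Q_j\otimes v_\lambda.$$
This is the characteristic identity method used in [JRY]. It gives $s_{\{j\}}=\sum_mc_m(\ell)\,\ell_j^m$, where the $c_m$ are symmetric polynomials independent of $j$.

For $i<n$ the element $\kappa^i{}_n$ has positive weight and kills $v_\lambda$. So $s_{\{n\}}$ is the eigenvalue of $\kappa^n{}_n$ on $v_\lambda$. By Proposition 1, $\kappa^n{}_n\in U(\mathfrak{gl}_{n-1})$. Therefore $s_{\{n\}}$ is a symmetric polynomial $p(\ell_1,\dots,\ell_{n-1})$. Permuting the variables gives $s_{\{i\}}=a_i$.

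For the basis solution of degree $d$, the element $\kappa^n{}_n$ is proportional to the symmetrised sum of the principal $d\times d$ minors of $(E^i{}_j)_{i,j<n}$. No row index is repeated in any monomial, and the commutation relations preserve this property. So $p$ has degree at most one in each variable, and its leading term is a nonzero multiple of $\sigma_d$. This proves the stated bijection $\kappa\mapsto p$.

For dominant $\lambda$ the $\ell_i$ are distinct. The choice $p(y)=\prod_{m=1}^{n-1}(y_m-\ell_j)$ then gives $a_j\ne0$ and $a_i=0$ for all $i\ne j$. Thus **for fixed dominant $\lambda$, the $a_i$ are linear coordinates on $\mathcal P$**.

**Step 3: divisibility far from the walls.** Let $\lambda$ be integral, with all $\lambda_i-\lambda_{i+1}\ge M$ and $M$ large. Give $K(\lambda)$ the $U(n)$-invariant tensor product norm in which the $Q_J$ are orthonormal and $\|v_\lambda\|=1$. Let $z_I$ be a unit highest weight vector of $V_0(\lambda-e_I)$. For $a<b$,
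$$\|(1\otimes E^a{}_b)z_I\|=\|(E^a{}_b\otimes1)z_I\|\le1.$$
By the Casimir formula, $\sum_{a<b}E^b{}_aE^a{}_b$ acts on the weight space $V_0(\lambda)^{\lambda-\beta}$ by
$$(\lambda+\rho,\beta)-\tfrac12|\beta|^2,$$
where $\rho$ is half the sum of the positive roots. Only sums of positive roots of the form $\beta=e_I-e_J$ occur in $z_I$. For those that are nonzero, this scalar is at least $M-n$. Hence, after a choice of phase,
$$z_I=Q_I\otimes v_\lambda+O(M^{-1/2}),$$
with a constant depending only on $n$.

Left multiplication by $Q_j$ has norm one. So for large $M$ and $i\in I$, the vector $Q_{I\setminus\{i\}}z_{\{i\}}$ is not orthogonal to $z_I$. Since $K(\lambda)$ is multiplicity-free, the submodule generated by $z_{\{i\}}$ contains $V_0(\lambda-e_I)$. This conclusion does not depend on $\kappa$.

If $a_i=0$, then $z_{\{i\}}$ lies in the submodule $\ker S$, and so $s_I=0$.

**Step 4: conclusion.** Fix $\lambda$ as in Step 3. As a polynomial on $\mathcal P$, $s_I$ is divisible by each coordinate $a_i$ with $i\in I$. It is homogeneous of degree $|I|$, so it is a constant multiple of $\prod_{i\in I}a_i$. For the Clifford bracket $\kappa^i{}_j=\delta^i_j$ we have $S=1$ and all $a_i=1$. So the constant is $1$.

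The weights in Step 3 are Zariski dense in $\mathbb C^n$. By Step 1, $s_I=\prod_{i\in I}a_i$ identically. This proves (9) and Theorem 3. ∎

### The algebra $gl_2(n/1)$

The bracket of [JRY] is
$$\kappa^i{}_j=(E^2)^i{}_j-\langle E\rangle E^i{}_j-\tfrac12\delta^i_j\bigl(\langle E^2\rangle-\langle E\rangle^2+(n-1)\langle E\rangle\bigr)+\mathsf c\,\delta^i_j,$$
where $\langle\cdot\rangle$ is the trace. On $V_0(\lambda)$ we have $\langle E\rangle=\sum\lambda_r$ and $\langle E^2\rangle=\sum\lambda_r(\lambda_r+n+1-2r)$. Step 2 therefore gives
$$a_n=\sigma_2(\lambda_1,\dots,\lambda_{n-1})-\sum_{r<n}(n-r)\lambda_r+\mathsf c.$$
Equivalently, $p=\sigma_2-\binom n2\sigma_1+c_0$, where $c_0$ is fixed by $p(n-1,\dots,1)=\mathsf c$. Theorem 3 now gives every $L(\lambda)$ explicitly.

For example, take $\lambda=(k,0,\dots,0)$ with $k\ge1$, and $\mathsf c=(n-1)k$. Then $a_n=0$ and $a_1=(n-1)(k+n-1)\ne0$. Hence
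$$L(\lambda)\cong S^k\mathbb C^n\oplus S^{k-1}\mathbb C^n.$$
So one-step modules exist for every $n\ge3$. This corrects the assertion in [JRY, §4.4] that there are none with highest weight $(\mu^r,\nu^{n-r})$.
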